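\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\pa}{\partial}
\newcommand{\gr}{\operatorname{gr}}

\title[Higher symmetries and quantisation]{Higher symmetries of Laplace type operators, and integrable geodesic flows with no quantisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct real-analytic metrics on the 2-sphere whose geodesic flow has a first integral cubic in the momenta but cannot be quantised. Whatever lower order terms are added to the Laplacian, the only differential operators commuting with the result, even locally, are the polynomials in it. Products with tori give closed manifolds of every dimension $n\ge2$ which are polynomially integrable and not quantum integrable. The proof treats the commutation relation as an overdetermined system for both operators at once. The same system shows, in all dimensions, that a metric is real-analytic wherever the symbols of finitely many symmetries have no common reflection symmetry.
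\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be an operator on the functions of a Riemannian $n$-manifold which differs from the Laplacian $\Delta$ by terms of lower order. If a differential operator commutes with $P$, then its principal symbol is a first integral of the geodesic flow, polynomial in the momenta. The quantisation problem asks for a converse. Its most permissive form is the following. {\em If the geodesic flow is Liouville integrable by polynomial integrals, can the lower order terms be chosen so that $P$ lies in a family of $n$ independent commuting differential operators?} For the comparison of classical and quantum integrability see \cite{Hi,GvS} and the problem list \cite{BMMT}.

In constant curvature every polynomial integral is the symbol of an operator commuting with $\Delta$, see \cite{MSS}. For the weaker relation $PS=S'P$, the symmetries of $\Delta$ and its powers on flat space were determined by Eastwood \cite{Ea} and by Gover and \v Silhan \cite{GS}. What survives on curved manifolds is asked in \cite{Ea07}. For quadratic integrals there is an obstruction, due to Carter \cite{Ca}, and neither it nor its conformal analogue need vanish \cite{DV,MRS}. However, those results concern a prescribed operator $P$, and such a failure can often be repaired. Hietarinta \cite{Hi} restored integrability in a number of examples by correcting the potential, and all St\"ackel systems have commuting quantisations \cite{BMD}. Garay and van Straten \cite{GvS} give a cohomological description of the obstructions to formal quantisation. We know of no earlier integrable geodesic flow for which all choices of lower order terms, and commuting operators of all orders, have been excluded.

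Our first main result is that the answer is negative, already for real-analytic metrics on $S^2$ with a cubic integral. See Theorem \ref{main}, and Theorem \ref{prod} for higher dimensions. The second, Theorem \ref{anal}, is a rigidity property of symmetries in any dimension: unless their symbols share a reflection symmetry, they force the metric to be real-analytic.

The method resembles that of \cite[Section 6]{GS}. There the coefficients of a symmetry are graded, all the terms of top grade produced by the Leibniz rule are retained, and the resulting linear system is shown to be non-degenerate. We do this with the coefficients of $P$ included among the unknowns. The terms beyond the Poisson bracket then become decisive. The classical equation allows waves in the metric to travel along any direction in which the integral is critical on the unit circle. The operator equation allows them only along an axis of symmetry of the symbol (Lemma \ref{key}). So we construct integrable metrics carrying a generic wave in a direction which is critical but not an axis of symmetry. Proposition \ref{lead} then constrains the leading term of every symmetry, and induction on the order finishes the proof.

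Several ideas are borrowed. Deforming the round metric together with a monomial in two angular momenta is an idea of Kiyohara \cite{Ki}, whose metrics are smooth but not analytic. Critical values of an integral appear as Riemann invariants in \cite{BM}. Reflection invariance of symbols arises for Schr\"odinger operators with singular potentials in \cite{Ta}. Section \ref{ansec} follows the pattern of DeTurck and Kazdan \cite{DK}, and the use of K\"ahler differentials to linearise differential equations is due to Johnson \cite{Jo}.

\section{The main theorems}

\subsection{Symmetries and quantum integrability}
Throughout, $(M,g)$ is a connected Riemannian manifold of dimension $n\ge2$. Differential operators act on functions, have finite order, and have smooth complex coefficients. We write $H=g^{ij}p_ip_j$, and say that $P$ is of {\em Laplace type} if $P-\Delta$ has order at most one. A {\em symmetry} of $P$ is an operator commuting with $P$. The symmetries form an algebra $\cA(P)$, which contains the algebra $\C[P]$ of {\em trivial} symmetries.

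A {\em Killing tensor} of rank $m$ is a function on $T^*M$ which is a homogeneous polynomial of degree $m$ on each fibre and is constant along the geodesic flow. We call $P$ {\em quantum integrable} if $\cA(P)$ contains $n$ algebraically independent, mutually commuting operators. No relation to a given set of classical integrals is required.

\subsection{Integrable metrics without symmetries}

\begin{theorem}\label{main}
Every $C^\infty$ neighbourhood of the round metric on $S^2$ contains a real-analytic metric $g$ with the following properties.
\begin{enumerate}
\item[(i)] There is a real-analytic Killing tensor of rank $3$, functionally independent of $H$ on a dense open set. Thus the geodesic flow is Liouville integrable.
\item[(ii)] For every connected open $W\subseteq S^2$ and every operator $P$ of Laplace type on $(W,g)$, we have $\cA(P)=\C[P]$.
\end{enumerate}
\end{theorem}

Rank 3 is the least possible. Killing fields commute with $\Delta$, and on a surface Carter's obstruction for rank 2 vanishes, because the Ricci tensor is pure trace.

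\begin{theorem}\label{prod}
For each $n\ge2$ there is a real-analytic metric on $S^2\times T^{n-2}$ whose geodesic flow is Liouville integrable by Killing tensors of rank at most $3$, and for which no operator of Laplace type is quantum integrable.
\end{theorem}

These statements concern differential operators and a fixed metric. We make no claim about pseudodifferential operators, or about formal quantisations in which the metric is itself corrected. The metrics are generic members, in the sense of Baire, of an explicit family.

\subsection{Symmetries and regularity}
A {\em reflection} of $T_z^*M$ will mean an orthogonal reflection in a hyperplane.

\begin{theorem}\label{anal}
Let $P$ be of Laplace type and let $S_1,\dots,S_r$ be symmetries of $P$. Suppose that no reflection of $T^*_zM$ preserves all their principal symbols. Then there are a chart about $z$ and a nowhere zero function $\phi$ such that $\phi^{-1}P\phi$ and all the $\phi^{-1}S_j\phi$ have real-analytic coefficients. In particular $g$ is real-analytic in this chart.
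\end{theorem}

The hypothesis cannot be dropped. The {\em Liouville metrics}
$$(a_1(x_1)+a_2(x_2))(dx_1^2+dx_2^2)$$
have a non-trivial second order symmetry for arbitrary smooth $a_1,a_2$. On surfaces this is locally the only exception.

\begin{corollary}\label{cor}
Let $P$ be of Laplace type.
\begin{enumerate}
\item[(i)] If $P$ has $2n-1$ symmetries whose principal symbols are functionally independent almost everywhere, then $g$ is real-analytic near each point of a dense open set.
\item[(ii)] If $n=2$ and $\cA(P)\neq\C[P]$, then near each point of a dense open set $g$ is real-analytic or Liouville.
\end{enumerate}
\end{corollary}

Part (i) is an operator analogue, in all dimensions, of the analyticity of superintegrable surfaces conjectured by Matveev \cite{Ma}.

\section{The symmetry equation}\label{back}

\subsection{Two standard facts}
First, an operator of Laplace type has local smooth solutions with any prescribed 1-jet at a point, and these may be taken real if the operator and the jet are real (cf.\ \cite{DK}). Conjugating by a nowhere zero solution, we may therefore arrange locally that $P1=0$. This changes no principal symbol. The second fact is as follows.

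\begin{lemma}\label{uc}
If a Killing tensor $F$ of rank $m$ equals a constant $\lambda$ on a non-empty open subset of the unit cotangent bundle, then $F=\lambda H^{m/2}$ on $T^*M$. Here $\lambda=0$ if $m$ is odd.
\end{lemma}

\begin{proof}
Since $F$ is polynomial on the fibres, the assertion holds over a non-empty open set. Let $Z$ be the largest open set over which the Killing tensor $F-\lambda H^{m/2}$ vanishes. If $z$ lies in a convex ball meeting $Z$, then an open set of geodesics from $z$ reach $Z$, so this tensor vanishes at $z$. Hence $Z$ is closed, and $Z=M$.
\end{proof}

\subsection{Weights and the principal part}
In a chart, identify $S=\sum s_\gamma\pa^\gamma$ with the polynomial $\sum s_\gamma p^\gamma$. Let $S$ have order $m$ and principal symbol $F$. By the Leibniz rule, $[P,S]=0$ reads
\begin{equation}\label{comm}
\sum_{\gamma\ne0}\frac1{\gamma!}\bigl(\pa_p^\gamma P\;\pa_x^\gamma S-\pa_p^\gamma S\;\pa_x^\gamma P\bigr)=0 .
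\end{equation}
The part of degree $m+1$ in $p$ says that $F$ is a Killing tensor.

Give the coefficient of $p^\gamma$ in $S$ the {\em weight} $m-|\gamma|$, and that in $P$ the weight $2-|\gamma|$. Let each derivative $\pa_x$ add 1 to the weight. The coefficient of $p^\mu$ in \eqref{comm} is a rational linear combination of products of two factors, of total weight $N=m+2-|\mu|\ge1$. If one factor has weight $N$, the other is an undifferentiated coefficient of $H$ or $F$. The terms of this kind add up to
$$
\sum_{\gamma\ne0}\frac1{\gamma!}\bigl(\pa_p^\gamma H\;\pa_x^\gamma S-\pa_p^\gamma F\;\pa_x^\gamma P\bigr).
$$
Replace $\pa_x$ by a covector $\zeta$, and write $\dot P,\dot S$ for variations of the polynomials $P,S$. By Taylor's formula, the weighted principal symbol of the linearisation of \eqref{comm} is the map
\begin{equation}\label{symb}
(\dot P,\dot S)\longmapsto\bigl(H(p+\zeta)-H(p)\bigr)\dot S(p)-\bigl(F(p+\zeta)-F(p)\bigr)\dot P(p).
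\end{equation}

We need to study this over an arbitrary field $\K$ of characteristic zero. If $H(\zeta)\ne0$, let $\sigma_\zeta$ be the reflection with normal $\zeta$, and put
$$\Pi_\zeta=\{p:H(p+\zeta)=H(p)\}.$$
This is an affine hyperplane parallel to $\zeta^\perp$ which misses the origin. So a homogeneous polynomial vanishing on $\Pi_\zeta$ is zero.

\begin{lemma}\label{key}
Let $H(\zeta)\ne0$ and let $(\dot P,\dot S)$ be in the kernel of \eqref{symb}. If $F\circ\sigma_\zeta\ne F$, then $\dot P$ vanishes on $\Pi_\zeta$. If $\dot P=0$, then $\dot S=0$.
\end{lemma}

\begin{proof}
On $\Pi_\zeta$ we have $p+\zeta=\sigma_\zeta p$, and so $(F\circ\sigma_\zeta-F)\dot P=0$ there. The first factor is homogeneous and non-zero, hence is not identically zero on $\Pi_\zeta$. The polynomial functions on $\Pi_\zeta$ form a domain, which gives the first claim. The second holds because $H(p+\zeta)-H(p)$ is a non-zero polynomial.
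\end{proof}

\section{Analyticity}\label{ansec}

We use Morrey's theorem \cite{Mo}: a smooth solution of a determined real-analytic nonlinear system is real-analytic, provided the linearisation along it is elliptic in the sense of Douglis and Nirenberg.

\begin{proof}[Proof of Theorem \ref{anal}]
Arrange that $P1=0$, and take as coordinates $n$ real solutions of the real part of $P$. Then
$$P=a^{jk}\pa_j\pa_k+i\beta^j\pa_j$$
with $a^{jk}$ and $\beta^j$ real. Take as unknowns $v_l$, of weights $w_l$, the $a^{jk}$, the $\beta^j$, and the real and imaginary parts of the coefficients of $S_1,\dots,S_r$. Take as equations the real and imaginary parts of the coefficients of $[P,S_j]$.

The weighted symbol at $z$ is a real matrix, and it is injective for every real $\zeta\ne0$. Indeed some $S_j$ has a principal symbol not preserved by $\sigma_\zeta$. By Lemma \ref{key}, a real element of the kernel has $\dot a^{jk}p_jp_k+i\dot\beta^jp_j=0$ on $\Pi_\zeta$. The real and imaginary parts are homogeneous, so $\dot a=0$ and $\dot\beta=0$. Then every $\dot S_j$ is zero.

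Choose $N$ larger than all the weights of unknowns and equations. Replace each equation by all those of its derivatives which have weight $N$. We obtain equations $E_\nu=0$ whose symbol $\Sigma(\zeta)$ at $z$ is still injective, with $\Sigma_{\nu l}$ homogeneous of degree $N-w_l$. Now consider the determined polynomial system
$$\sum_\nu\Sigma_{\nu l}(\pa)E_\nu=0 .$$
Its $l$th equation has order at most $2N-w_l-w_{l'}$ in $v_{l'}$. For these orders its symbol at $z$ is the positive definite matrix $\Sigma(\zeta)^t\Sigma(\zeta)$. So the system is elliptic near $z$, and Morrey's theorem applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (i) consider the given symbols. In (ii) consider the symbol of a non-trivial symmetry of least order; it is not a constant multiple of a power of $H$. Suppose the conclusion fails at every point of an open set $W$. By Theorem \ref{anal}, at each point of $W$ some reflection preserves the symbols.

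After shrinking $W$, this reflection $\sigma$ can be chosen smoothly. To see this, use an orthonormal frame to view the symbols as a smooth map from $W$ to a space of tuples of polynomials. The tuples admitting a reflection form a semialgebraic set. This is a finite union of submanifolds, on each of which a reflection can be chosen smoothly \cite{BCR}. The preimage of one of them has interior points.

Let $\Gamma$ be the Hamiltonian field of $H$. In case (i) the symbols are annihilated by $\Gamma$ and by $\sigma_*\Gamma$. At $p$ these fields project to $2p^\sharp$ and $2(\sigma p)^\sharp$, which are generically independent. So at most $2n-2$ symbols are independent over $W$, a contradiction.

In case (ii) let $F$ be the real or imaginary part of the symbol, chosen not to be a multiple of a power of $H$. Take orthogonal coordinates with $H=h_1p_1^2+h_2p_2^2$ and $\sigma(p_1,p_2)=(-p_1,p_2)$. Write $\Gamma=\Gamma_1+\Gamma_2$, where $\Gamma_j=H_{p_j}\pa_{x_j}-H_{x_j}\pa_{p_j}$. Then $\Gamma_1F$ is odd in $p_1$ and $\Gamma_2F$ is even, so both vanish.

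By Lemma \ref{uc}, $F$ is not constant on all the unit circles over $W$, since it would then be locally constant on the unit bundle. So locally we can solve $H=1$, $F=s$ for $p=p(x,s)$, with $p_1p_2\ne0$. Both $\Gamma_j$ are tangent to these surfaces, whence $p_j=p_j(x_j,s)$. Differentiating $h_1p_1^2+h_2p_2^2=1$ in $s$ shows that $h_1/h_2$ is a function of $x_1$ times a function of $x_2$. After reparametrising each $x_j$ we have $h_1=h_2$, and then $1/h_1=p_1^2+p_2^2$. Thus $g$ is Liouville on an open subset of $W$, again a contradiction.
\end{proof}

\section{A construction of integrable metrics}\label{cons}

\subsection{A linear form of the classical equation}
In coordinates $(x,y)$ with momenta $(\xi,\eta)$, put
\begin{equation}\label{HI}
H=\xi^2+2c\,\xi\eta+\eta^2,\qquad I=e^\alpha\xi\eta^2 ,
\end{equation}
where $\alpha$ and $c$ are functions and $|c|<1$. Hamilton's equations show that $I$ is a first integral if and only if $\alpha_x+c\alpha_y=2c_y$ and $c\alpha_x+\alpha_y=c_x$. Equivalently,
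\begin{equation}\label{forms}
\begin{aligned}
d\alpha\wedge dy+c\,dx\wedge d\alpha-2\,dx\wedge dc&=0,\\
c\,d\alpha\wedge dy+dx\wedge d\alpha-dc\wedge dy&=0 .
\end{aligned}
\end{equation}
For fixed $\alpha$ and $c$, these equations are {\em linear} in the pair $(x,y)$. Functions $x=X(\alpha,c)$ and $y=Y(\alpha,c)$ solve them provided that
\begin{equation}\label{hodo}
Y_c-cX_c=2X_\alpha,\qquad X_c-cY_c=Y_\alpha .
\end{equation}

\begin{lemma}\label{XY}
Put $Q=t^2+2ct+1$. For each odd $s\ge1$, with $e=(3s+1)/2$, a solution of \eqref{hodo} is
\begin{equation}\label{XYs}
X_s=-2\exp(s\alpha)\int_\R t^sQ^{-e}\,dt,\qquad Y_s=2\exp(s\alpha)\int_\R t^{s-1}Q^{-e}\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Put $J_j=\int t^jQ^{-e}dt$. Integration by parts gives
$$\pa_cJ_s+c\,\pa_cJ_{s-1}=-2e\int t^s(t+c)Q^{-e-1}dt=-sJ_{s-1}.$$
Using $1+ct=Q-t(t+c)$, we find in the same way
$$\pa_cJ_{s-1}+c\,\pa_cJ_s=-2e\int t^s(1+ct)Q^{-e-1}dt=(s+1-2e)J_s=-2sJ_s .$$
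These are the two equations \eqref{hodo}.
\end{proof}

\subsection{The round sphere}
Let $z=(z_1,z_2,z_3)$ be the position on the unit sphere in $\R^3$, with round Hamiltonian $H_0$. The components of $L=p^\sharp\times z$ are first integrals, and so is $I_0=L_1^2L_2$. Put
$$U=\{z_3>0\},\qquad r_j=\arccos z_j,\qquad \rho_j=\sin r_j\quad(j=1,2).$$
In the coordinates $(r_1,r_2)$ on $U$ we have $L_1=-z_3\eta/\rho_2$ and $L_2=z_3\xi/\rho_1$. So $(H_0,I_0)$ has the form \eqref{HI}, with
\begin{equation}\label{ac}
c=-\frac{z_1z_2}{\rho_1\rho_2},\qquad e^\alpha=\frac{z_3^3}{\rho_1\rho_2^2},\qquad \sqrt{1-c^2}=\frac{z_3}{\rho_1\rho_2}.
\end{equation}
From now on $\alpha$ and $c$ denote these fixed analytic functions on $U$. The pair $(r_1,r_2)$ solves \eqref{forms}.

\subsection{The deformation}
Let $\cB$ be the Banach space of real odd series $f(T)=\sum_{s\text{ odd}}f_sT^s$ with norm $\sum2^s|f_s|$. For $f\in\cB$ and $j=1,2$, set
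$$G_j(z)=\int_{|L|=1,\ L\perp z}\frac{f(L_1^2L_2)}{L_j}\,d\theta ,$$
where $\theta$ is arc length. The integrand is analytic on the unit sphere, so $G_j$ is analytic on $S^2$.

Over $U$, parametrise the half $\eta>0$ of the unit circle by $t=\xi/\eta$. Then $\eta=Q^{-1/2}$, $I_0=e^\alpha tQ^{-3/2}$ and $d\theta=\sqrt{1-c^2}\,\eta^2dt$. The integrands are even in $L$, so \eqref{ac} gives
\begin{equation}\label{GXY}
\rho_1G_1=\sum_sf_sX_s(\alpha,c),\qquad \rho_2G_2=\sum_sf_sY_s(\alpha,c),
\end{equation}
with locally uniform convergence of all derivatives. By Lemma \ref{XY} and linearity, the functions
$$x=r_1+\rho_1G_1,\qquad y=r_2+\rho_2G_2$$
solve \eqref{forms} on $U$. The next lemma allows us to cross the equator.

\begin{lemma}\label{Lam}
There is an analytic endomorphism $\Lambda_f$ of $T^*S^2$ with $\Lambda_f\,dr_1=dx$ and $\Lambda_f\,dr_2=dy$ on $U$. It commutes with the map $z_3\mapsto-z_3$. Moreover $\Lambda_f-\mathrm{id}$ depends linearly and continuously on $f$, in the $C^\infty$ topology.
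\end{lemma}

\begin{proof}
The conditions say that $\Lambda_f\,dz_j=dz_j+\omega_j$ for $j=1,2$, where
$$\omega_j=-\rho_j\,d(\rho_jG_j)=z_jG_j\,dz_j-(1-z_j^2)\,dG_j .$$
These forms are analytic on $S^2$ and invariant under $z_3\mapsto-z_3$. The only pointwise relation among $dz_1,dz_2,dz_3$ is $\sum z_j\,dz_j=0$. So it suffices to show that the covector $z_1\omega_1+z_2\omega_2$ vanishes at each point of the equator. For then $\omega_3=-(z_1\omega_1+z_2\omega_2)/z_3$ is analytic, and we put $\Lambda_f\,dz_3=dz_3+\omega_3$.

Let $G=z_2G_1+z_1G_2$. At points of the equator $z_1^2+z_2^2=1$ and $z_1dz_1+z_2dz_2=0$, and therefore
\begin{align*}
z_1\omega_1+z_2\omega_2&=-z_1z_2\,dG+(z_1G_1+z_2G_2)(z_1dz_1+z_2dz_2)\\
&=-z_1z_2\,dG .
\end{align*}
Since $z\cdot L=0$, we have
$$G=-z_3\int\frac{f(L_1^2L_2)}{L_1L_2}\,L_3\,d\theta .$$
This integral is analytic in $z$. It vanishes on the equator, because there the circle of integration is invariant under $L_3\mapsto-L_3$. So $G$ is divisible by $z_3^2$, and $dG=0$ on the equator. The remaining claims are clear from the formulae.
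\end{proof}

Let $\cB_\epsilon$ be an open ball about $0$ on which $\Lambda_f$ is invertible, and define
$$H_f=H_0\circ\Lambda_f^{-1},\qquad I_f=I_0\circ\Lambda_f^{-1}.$$
Let $g_f$ be the metric with Hamiltonian $H_f$. It is analytic, it has $z_3\mapsto-z_3$ as an isometry, and it tends to the round metric as $f\to0$.

\begin{proposition}\label{int}
For $f\in\cB_\epsilon$, the cubic $I_f$ is a Killing tensor of $g_f$, independent of $H_f$ on a dense open set.
\end{proposition}

\begin{proof}
The functions $x,y$ are local coordinates at each point of $U$, and in them $(H_f,I_f)$ is given by \eqref{HI}. As \eqref{forms} holds, $\{H_f,I_f\}=0$ over $U$, and hence everywhere by analyticity. Independence holds because $I_f$ is not constant on the unit circles over $U$.
\end{proof}

\section{The leading terms of symmetries}

In this section we work on $U$ with the metric $g_f$. Derivatives are taken in the coordinates $(x,y)$, which depend on $f$.

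\subsection{The direction of the wave}
On the half $\eta>0$ of the unit circle we have $\log|I_f|=\psi$, where
$$\psi(z,t)=\alpha+\log|t|-\tfrac32\log Q .$$
On $t>0$ this has one critical point, a maximum, at the positive root $\tau=\tau(c)$ of $2t^2+ct-1$. Where $c<0$, this is the unique maximum over all $t\neq0$. Let $\nu$ be the unit covector in the direction $\tau\,dx+dy$, and put
$$u=\log I_f(\nu)=\psi(z,\tau),\qquad \kappa=(1+c\tau)\,dx-(\tau+c)\,dy .$$
Then $\kappa$ is non-zero and orthogonal to $\nu$. Let $\sigma=\sigma_\kappa$ be the reflection fixing $\nu$, and let $k$ be the geodesic curvature of the integral curves of $\nu^\sharp$.

The section $\nu$ is a surface $C$ in the unit cotangent bundle. Along $C$, the unit speed geodesic field is the lift of $\nu^\sharp$ tangent to $C$, plus $\pm k\,\pa_\theta$. This has two consequences:
\begin{enumerate}
\item[(a)] $C$ is transverse to the geodesic flow wherever $k\ne0$;
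\item[(b)] if $F$ is a first integral with $\pa_\theta F=0$ on $C$, then $F(\nu)$ is constant along the integral curves of $\nu^\sharp$.
\end{enumerate}
Applying (b) to $I_f$, we see that $du$ is a multiple of $\kappa$.

\begin{lemma}\label{nondeg}
At no point of $U$ is $I_f$ preserved by $\sigma$. Moreover, after decreasing $\epsilon$, there is a point $z_*\in U$ with $c(z_*)<0$ at which $du$, $k$ and $\tau c_x-c_y$ are non-zero for all $f\in\cB_\epsilon$.
\end{lemma}

\begin{proof}
A reflection preserving $\xi\eta^2$ preserves its simple and its double line of zeros. So $dx$ and $dy$ would both be eigenvectors of $\sigma$, and one of them would be proportional to $\nu$. This is false, as $0<\tau<\infty$.

For the second claim it is enough, by analyticity and continuity, to show that none of the three quantities vanishes identically when $f=0$. First, $e^u\le\rho_1^2$, so $u$ is not constant. Next, $c=-\cot r_1\cot r_2$. Thus $c_y=0\ne c_x$ where $r_1=\pi/2\ne r_2$.

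Finally suppose that $k\equiv0$. Along an integral curve of $\nu^\sharp$ the vector $L=L(\nu)$ is then constant. The derivative of $L_1^2L_2$ at $L$ in the direction $z\times L$ vanishes for every $z$ on the curve, and these directions span $L^\perp$. So $L$ is a critical point of $L_1^2L_2$ on the unit sphere, with positive critical value. There are only two such points, and their great circles cannot fill $U$.
\end{proof}

\subsection{Generic metrics}
Let $\Phi$ be a polynomial over $\Q$ in variables $c_\gamma$, where $\gamma\in\mathbb N_0^2$ and $|\gamma|\le N$. Substituting $\pa^\gamma c$ for $c_\gamma$ gives an analytic function $\Phi[f]$ on $U$. We also put
$$\ell_\Phi(\zeta)=\sum_{|\gamma|=N}\frac{\pa\Phi}{\pa c_\gamma}[f]\;\zeta^\gamma .$$
Call $f$ {\em generic} if, for every $N$ and every such $\Phi$,
$$\Phi[f]\equiv0\ \text{ on }U\quad\Longrightarrow\quad \ell_\Phi(\kappa)\equiv0\ \text{ on }U .$$
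In words, $\kappa$ is characteristic for every algebraic differential equation satisfied by $c$.

\begin{proposition}\label{gen}
The generic $f$ are dense in $\cB_\epsilon$.
\end{proposition}

\begin{proof}
For fixed $z$, the value $\Phi[f](z)$ is a rational function, regular on $\cB_\epsilon$, of finitely many continuous linear functionals of $f$. So either $\Phi[f]\equiv0$ for all $f\in\cB_\epsilon$, or $\Phi[f]\not\equiv0$ for all $f$ in a dense open set. There are countably many $\Phi$. By Baire's theorem it therefore suffices to prove that $\ell_\Phi(\kappa)\equiv0$ in the first case.

Assume this case, fix $f$, and work near $z_*$. Vary $f$ in the direction $T^s$, with $s$ odd, keeping the values of $(x,y)$ fixed. By \eqref{GXY} and \eqref{XYs}, the variation of $c$ is
$$
\dot c=-c_xX_s-c_yY_s=\int_\R e^{(s-1)\psi}\,h\,dt,\qquad h=2e^\alpha Q^{-2}(tc_x-c_y).
$$
It satisfies the linearised equation $\sum_\gamma(\pa\Phi/\pa c_\gamma)[f]\,\pa^\gamma\dot c=0$. The $(x,y)$-derivatives of $\psi$ of positive order are bounded in $t$, while $h$ and its $(x,y)$-derivatives are $O((1+t^2)^{-1})$. Differentiating under the integral and dividing by $(s-1)^N$, we obtain
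$$
\int_\R\bigl(\ell_\Phi(d_z\psi)\,(1+t^2)h+O(s^{-1})\bigr)\frac{e^{(s-1)\psi}}{1+t^2}\,dt=0,
$$
where the error is uniform in $t$.

Normalise the measure $e^{(s-1)\psi}(1+t^2)^{-1}dt$ to have mass one, and let $s\to\infty$. Since $c<0$, it converges weakly to the point mass at $\tau$. There $d_z\psi=du$, and $h\ne0$ by Lemma \ref{nondeg}. So $\ell_\Phi(du)=0$. As $du$ is a non-zero multiple of $\kappa$, we get $\ell_\Phi(\kappa)=0$ near $z_*$, and hence on all of $U$.
\end{proof}

\subsection{The symbol of a symmetry}
Give $U\times\R^{n-2}$ the product of $g_f$ and the Euclidean metric. Regard $\kappa$ as a covector on the product, and let $\sigma$ be the corresponding reflection.

\begin{proposition}\label{lead}
Let $f$ be generic, and let $P$ be of Laplace type on an open subset of $U\times\R^{n-2}$. Then the principal symbol of every symmetry of $P$ is preserved by $\sigma$.
\end{proposition}

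\begin{proof}
Suppose that $S$ is a symmetry whose symbol $F$ is not preserved by $\sigma$ at a point $z_0$. We shall eliminate all the unknowns except $c$, and obtain an equation for which $\kappa$ is not characteristic.

Arrange that $P1=0$ near $z_0$. In the coordinates $(x,y,x_3,\dots,x_n)$,
$$P=p_1^2+2c\,p_1p_2+p_2^2+p_3^2+\dots+p_n^2+\sum b_jp_j .$$
Let $v_l$ run over $c$, the $b_j$ and the coefficients of $S$, with their weights $w_l$. Then \eqref{comm} is a polynomial system over $\Q$ for the $v_l$. Replace each function by its Taylor series at $z_0$, and let $\K$ be the fraction field of the ring of complex formal power series. The symbol \eqref{symb} becomes a matrix $\Sigma(\zeta)$ over $\K[\zeta]$.

\smallskip
{\em Step 1: $\Sigma(\kappa)$ is injective.} For an element of the kernel, Lemma \ref{key} shows that $\dot P=2\dot c\,p_1p_2+\sum\dot b_jp_j$ vanishes on $\Pi_\kappa$. This hyperplane contains lines in the direction $(\tau,1,0,\dots,0)$. On such a line the leading coefficient of $\dot P$ is $2\tau\dot c$, so $\dot c=0$. Now $\dot P$ is homogeneous, so $\dot P=0$, and then $\dot S=0$. Consequently $\Sigma$ has a maximal minor $\Theta\in\K[\zeta]$ with $\Theta(\kappa)\ne0$. This minor is homogeneous in $\zeta$.

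\smallskip
{\em Step 2: linear elimination.} Let $\cD=\K[\pa_1,\dots,\pa_n]$ be the ring of differential operators, so that $\gr\cD=\K[\zeta]$. Let $\delta:\K\to\Omega_{\K/\Q}$ be the universal derivation. The space $\Omega_{\K/\Q}$ is a left $\cD$-module by the rule
$$\pa_j(a\,\delta b)=(\pa_ja)\,\delta b+a\,\delta(\pa_jb).$$
Let $\cM$ be the submodule generated by the $\delta v_l$. Filter it by letting $\cM_N$ be the $\K$-span of the $\delta(\pa^\gamma v_l)$ with $w_l+|\gamma|\le N$. This is a good filtration.

Apply $\delta$ to an equation of weight $N$ in \eqref{comm}, and reduce modulo $\cM_{N-1}$. What remains is the corresponding row of $\Sigma$, applied to the classes of the $\delta v_l$. These classes generate $\gr\cM$. By Cramer's rule, $\Theta$ annihilates $\gr\cM$.

The submodule $\cD\,\delta c$ has two good filtrations: the one induced from $\cM$, and the one given by the order of operators. The radical of the annihilator of the graded module is the same for all good filtrations \cite[Appendix D]{HTT}. For the first filtration it contains $\Theta$. For the second, the annihilator consists of the symbols of the operators killing $\delta c$. So some operator $\sum a_\gamma\pa^\gamma$ kills $\delta c$ and has a power of $\Theta$ as its principal symbol. Let $N$ be its order. Since $c$ and $\kappa$ involve only the first two variables, we may discard the other multi-indices, and obtain
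\begin{equation}\label{rel}
\sum_{|\gamma|\le N}a_\gamma\,\delta(\pa^\gamma c)=0,\qquad \sum_{|\gamma|=N}a_\gamma\kappa^\gamma\ne0\qquad(\gamma\in\mathbb N_0^2).
\end{equation}

\smallskip
{\em Step 3: an equation for $c$.} Let $\K_0\subset\K$ be the field generated over $\Q$ by the $\pa^\gamma c$ with $|\gamma|\le N$. Let $\mathfrak p\subset\Q[c_\gamma]$ be the ideal of polynomial relations among these generators. The linear relations among the $\delta(\pa^\gamma c)$ in $\Omega_{\K_0/\Q}$ are spanned by the gradients of the elements of $\mathfrak p$. In characteristic zero the map $\K\otimes_{\K_0}\Omega_{\K_0/\Q}\to\Omega_{\K/\Q}$ is injective. For both facts see \cite[\S\S25--26]{Mat}.

Thus the vector $(a_\gamma)$ is a $\K$-linear combination of such gradients. By \eqref{rel}, some $\Phi\in\mathfrak p$ has $\ell_\Phi(\kappa)\ne0$ in $\K$. But the analytic function $\Phi[f]$ has zero Taylor series at a point of the connected set $U$, so it vanishes identically. This contradicts the genericity of $f$.
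\end{proof}

\section{The algebra of symmetries}

It remains to see that the condition of Proposition \ref{lead} leaves only trivial symbols.

\begin{lemma}\label{triv}
Let $f\in\cB_\epsilon$, and let $F$ be a Killing tensor of $g_f$ on a connected open set $W$ which meets $U$. If $\sigma$ preserves $F$ over $W\cap U$, then $F$ is a constant multiple of a power of $H_f$.
\end{lemma}

\begin{proof}
We may assume that $F$ is real. By Lemma \ref{nondeg} and analyticity, $W\cap U$ contains a point at which $du\ne0$ and $k\ne0$. We work near this point, on the unit cotangent bundle.

Invariance under $\sigma$ gives $\pa_\theta F=0$ on $C$. By (b), $F(\nu)$ is constant on the level curves of $u$, so $F(\nu)=\chi(u)$ for a smooth function $\chi$. The first integrals $F$ and $\chi(\log I_f)$ agree on $C$. By (a) they agree near $C$.

Suppose that $\chi'(u(z))\ne0$ for some $z$. Then $\chi$ is injective near $u(z)$, and so $I_f\circ\sigma=I_f$ on an arc about $\nu(z)$ in the unit circle at $z$. As $I_f$ is a homogeneous polynomial, this holds on the whole fibre, contrary to Lemma \ref{nondeg}. Hence $\chi$ is constant, and Lemma \ref{uc} applies.
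\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $g=g_f$ with $f$ generic and small, as Proposition \ref{gen} allows. Part (i) is Proposition \ref{int}.

For (ii) we may assume that $W$ meets $U$, by using the isometry $z_3\mapsto-z_3$. Let $S\in\cA(P)$ be non-zero, of order $m$. Its principal symbol is a Killing tensor, and is preserved by $\sigma$ by Proposition \ref{lead}. By Lemma \ref{triv}, $m$ is even and the symbol is $\lambda H_f^{m/2}$. Then $S-\lambda P^{m/2}$ is a symmetry of lower order. By induction $S\in\C[P]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prod}]
Take the product of $g_f$, for generic $f$, with a flat torus. The functions $H_f,I_f,p_3,\dots,p_n$ are independent first integrals in involution.

Let $P$ be of Laplace type, and let $F$ be the principal symbol of a symmetry. Write the geodesic field as $\Gamma'+\Gamma''$, according to the two factors. Write $F=\sum F_j$, with $F_j$ of degree $j$ in $p_3,\dots,p_n$. Then
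$$\Gamma'F_0=0,\qquad \Gamma'F_{j+1}=-\Gamma''F_j .$$
If $\Gamma'F_j=0$, then $(\Gamma')^2F_{j+1}=0$. So $F_{j+1}$ is an affine function of time along each geodesic of $S^2$. It is bounded there, and hence $\Gamma'F_{j+1}=0$. By induction $\Gamma'F=\Gamma''F=0$.

Almost all geodesics of the torus are dense. It follows that $F$ is a polynomial in $p_3,\dots,p_n$ whose coefficients are Killing tensors on $S^2$. By Proposition \ref{lead} these coefficients are preserved by $\sigma$ over $U$. So Lemma \ref{triv} gives
$$F\in\C[H_f,p_3,\dots,p_n].$$

The symmetries of order at most $m$ therefore form a space of dimension $O(m^{n-1})$. On the other hand, the monomials in $n$ algebraically independent commuting symmetries would make this dimension at least a positive multiple of $m^n$. Thus $P$ is not quantum integrable.
\end{proof}

\end{document}
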